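\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Lb}{\underline{L}}
\newcommand{\Ric}{\mathrm{Ric}}
\begin{document}

\title{Naked Singularities in Five Dimensional Rotating Dust Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a five dimensional inhomogeneous dust cloud which rotates with equal angular momenta in two orthogonal planes. We prove that such a cloud can form a globally naked, strong curvature, shell focusing singularity from smooth asymptotically flat data. This happens for every value $0<\chi<1$ of the conserved central spin when the cloud is sufficiently inhomogeneous. It also happens for every value $0<\lambda<(5\sqrt5-11)/2$ of the inhomogeneity parameter when the rotation is slow. For $\chi>1$ the centre cannot collapse, so the bound on the spin cannot be raised.
\end{abstract}
{\bf PACS number(s):} 04.20.Dw, 04.50.Gh

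\section{Introduction}
Penrose's cosmic censorship hypothesis \cite{rp} asserts that collapse from regular data does not produce singularities which distant observers can see. Spherical dust supplies the classical examples to the contrary \cite{es}. A standing objection to them is that every particle is aimed exactly at the centre, so that any angular momentum might remove the singularity.

In five dimensions, spherical dust collapse was studied in \cite{bsc} and by Ghosh and Beesham \cite{gb}. For the marginally bound self-similar cloud with mass function $F=\lambda r^2$, they found a strong naked singularity when $\lambda$ does not exceed
\begin{equation}
\lambda_c=\tfrac12(5\sqrt5-11)\approx0.09 .
\end{equation}
Later work covered other dimensions and nonzero energy functions \cite{gb2}. It showed that smooth data of positive density give a covered singularity in six or more dimensions \cite{gj}. For smooth five dimensional clouds initially at rest, Mizuno, Ohashi and Shiromizu \cite{mos} proved a necessary and sufficient condition for nakedness, and obtained globally naked examples.

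None of these clouds rotates. The non-spherical Szekeres examples \cite{jk} are also irrotational, and Einstein clusters \cite{hin} have zero net angular momentum. The rotating dust interiors of the BTZ black hole in \cite{vk} form no singularity. Rotating thin shells in five dimensions were studied in \cite{rs}, where no violation of censorship was found for matter obeying the weak energy condition.

Our aim is to extend the naked singularity of \cite{gb} to clouds with net rotation. We allow any central spin below centrifugal balance, and we prove global as well as local visibility. To our knowledge, these are the first shell focusing naked singularities proved to form from smooth asymptotically flat data in dust with nonzero vorticity and total angular momentum.

Rotation excites a gravitational wave mode, so there is no explicit solution to work with. We use the ansatz of Bizo\'n, Chmaj and Schmidt \cite{bcs} with a rotation term, as in the vacuum studies \cite{cgrs}. The plan of continuing a self-similar solution through a singular point of its equations, and then truncating it, comes from \cite{op}.

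\section{Five Dimensional Rotating Dust}
Let $\sigma_1,\sigma_2,\sigma_3$ be a left invariant orthonormal coframe on the unit $3$ sphere. Let $\partial_\psi$ be dual to $\sigma_3$; it rotates two orthogonal planes at equal rates. We take the $U(2)$ invariant metric
\begin{equation}
ds^2=h+R^2e^{2B}(\sigma_1^2+\sigma_2^2)+S^2(\sigma_3+\mathcal A)^2,\qquad S=Re^{-2B}. \label{me}
\end{equation}
The Lorentzian metric $h$, the one-form $\mathcal A$ and the functions $R,B$ live on the two dimensional space of orbits. The function $B$ is the wave mode. We set $8\pi G=1$ and $T_{\alpha\beta}=\epsilon u_\alpha u_\beta$, with
\begin{equation}
u=\gamma e_0+\frac{j}{S^2}\,\partial_\psi,\qquad \gamma^2=1+\frac{j^2}{S^2}.
\end{equation}
Here $e_0,e_1$ is an orthonormal frame for $h$, lifted orthogonally to the orbits, and $j$ is the specific angular momentum. We write
\begin{gather*}
\nabla_{e_0}e_0=ae_1,\quad \nabla_{e_1}e_0=\theta e_1,\quad [e_0,e_1]=ae_0-\theta e_1,\quad d\mathcal A=E\,e^0\wedge e^1,\\
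V=e_0R,\qquad \Gamma=e_1R,\qquad \mu=1+V^2-\Gamma^2,\qquad F=R^2\mu .
\end{gather*}
Thus $F$ is the mass function, and orbits with $\mu<1$ are untrapped.

Let $\Box$ be the five dimensional wave operator, and let hats denote unit directions along the orbits. The Kaluza--Klein formulae give
\begin{align*}
\Ric_{ab}&=\Ric^{(h)}_{ab}-3R^{-1}\nabla_a\nabla_bR-6\nabla_aB\nabla_bB+\tfrac12S^2E^2h_{ab},\\
\Ric_{a\hat3}&=(2R^3S)^{-1}\nabla^b\big(R^3S^2(d\mathcal A)_{ab}\big),\\
\Ric_{\hat1\hat1}&=\Ric_{\hat2\hat2}=-\Box\ln(Re^B)+(4e^{-2B}-2e^{-8B})R^{-2},\\
\Ric_{\hat3\hat3}&=-\Box\ln S+2e^{-8B}R^{-2}-\tfrac12S^2E^2 .
\end{align*}
The conservation laws and the mixed Einstein equations introduce the enclosed rest mass $n$ and angular momentum $J$, both divided by $2\pi^2$:
\begin{equation}
e_0j=e_0n=e_0J=0,\quad e_1n=\epsilon\gamma R^3,\quad dJ=j\,dn,\quad E=-\frac{2J}{R^3S^2}. \label{cons}
\end{equation}
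The radial geodesic equation is
\begin{equation}
a=(1-\gamma^{-2})\Big(\frac\Gamma R-2e_1B\Big)+\frac{2jJ}{\gamma R^3S^2}. \label{acc}
\end{equation}
Put $\Pi=3-4e^{-2B}+e^{-8B}+J^2/(R^4S^2)\ge0$ and $I=(e_0B)^2+(e_1B)^2$. The Einstein equations along $h$ are
\begin{equation}
\begin{aligned}
Re_0V&=Ra\Gamma-\mu-R^2I+\Pi/3,\\
Re_0\Gamma&=RaV-2R^2e_0B\,e_1B,\\
Re_1V&=R\theta\Gamma-2R^2e_0B\,e_1B,\\
Re_1\Gamma&=R\theta V+\mu-R^2I-\Pi/3-R^2\epsilon\gamma^2/3 .
\end{aligned} \label{fe}
\end{equation}
The difference of the $\hat3\hat3$ and $\hat1\hat1$ equations is
\begin{equation}
R^2\Box B=\Sigma\equiv\tfrac43(e^{-2B}-e^{-8B})+\frac{2J^2}{3R^4S^2}+\tfrac13R^2\epsilon(\gamma^2-1). \label{wave}
\end{equation}
Only the trace over the orbits remains. It follows from the contracted Bianchi identity wherever $\nabla R\ne0$.

Consider a regular centre with $\epsilon>0$. In terms of a comoving radius $r$ and the central proper time $t$, we have $R\sim\alpha(t)r$, $j\sim j_0r^2$, $n\sim n_0r^4$, $F\sim\frac23n$ and $B=O(r^2)$. We define the conserved {\it spin} $\chi\ge0$ by
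\begin{equation}
\chi^2=\lim_{r\to0}\frac{3j^2}{2n}.
\end{equation}
The terms of order $r$ in the equation for $e_0V$ give
\begin{equation}
\frac{d^2\alpha}{dt^2}=-\frac{2n_0}{3}\,\frac{1-\chi^2}{\alpha^3},\qquad \epsilon|_{r=0}=\frac{4n_0}{\alpha^4}. \label{cen}
\end{equation}
For $\chi>1$ the energy integral keeps $\alpha$ away from zero, so the central density stays bounded. For $\chi<1$ gravity dominates the centrifugal force at every scale, because in five dimensions both vary as $R^{-3}$.

\section{Existence and Nature of Naked Singularity}
Our solutions depend on $\chi$ and on an inhomogeneity parameter $\lambda$, defined in Section \ref{s:c}. At $\chi=0$ it is the parameter of the self-similar cloud of \cite{gb}.

\medskip\noindent{\bf Theorem.} {\it Fix $0<\lambda_1<\lambda_c$ and $0<\chi_0<1$. There is $\delta_0>0$ such that the following holds whenever $0<\lambda\le\lambda_1$, $0<\chi\le\chi_0$ and $\lambda\chi^2\le\delta_0$.

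(i) There is a self-similar dust solution of the form (\ref{me}), with $\epsilon>0$ and $B\not\equiv0$, whose centre becomes singular at $t=0$. The central density and angular velocity are
\begin{equation}
\epsilon=\frac{3}{2(1-\chi^2)t^2},\qquad \Omega=\frac{\chi}{2\sqrt{1-\chi^2}\,|t|}. \label{cv}
\end{equation}
The solution is analytic in the past of an outgoing null hypersurface which issues from the singularity, and the metric is $C^1$ up to that hypersurface. There are no shell crossings and no trapped orbits.

(ii) There are smooth data on $\mathbb R^4$, with dust of compact support, whose maximal development agrees with this solution near the singularity and has an incomplete future null infinity. Outside a compact set they are Myers--Perry data with nonzero angular momentum.

(iii) The singularity is strong in the sense of Tipler.}

\subsection{Self-Similar Equations}
We label the shells by $z>0$ and set
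\[
n=\tfrac32z^2,\qquad j=\chi z,\qquad J=\chi z^3 .
\]
Let $x,V,\Gamma,\xi,B,P$ be functions of a variable $s$, with a prime denoting $d/ds$. Define
\begin{gather*}
H=\Gamma+\xi V,\qquad \gamma^2=1+\chi^2x^2e^{4B},\\
A=\chi^2x^2e^{4B}\Big(\frac{\Gamma+2\xi P}{\gamma^2}+\frac{2x^2}{\gamma}\Big),\qquad G=\gamma x^2-A .
\end{gather*}
We shall solve the system
\begin{gather}
x'=-Vx,\quad V'=-\Gamma G-2P^2,\quad \Gamma'=AV+2\xi P^2,\quad \xi'=H-A-\xi^2G, \label{ode}\\
B'=P,\qquad (\xi^2-1)P'+\Phi P=\Sigma, \label{odeB}
\end{gather}
where
\begin{align*}
\Phi&=\xi\xi'-2V-2\xi\Gamma-\xi\gamma x^2,\\
\Sigma&=\tfrac43(e^{-2B}-e^{-8B})+\chi^2x^4e^{4B}\big(H/\gamma+\tfrac23x^2\big).
\end{align*}

A solution with $x,H>0$ defines a spacetime by
\begin{equation}
R=\frac zx,\quad e_0=\frac1R\,\partial_s,\quad e_1=\frac1R(Hz\partial_z-\xi\partial_s),\quad \epsilon=\frac{3x^2H}{\gamma R^2}, \label{st}
\end{equation}
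with $E$ given by (\ref{cons}). Indeed, (\ref{ode}) implies $H'=H(V-\xi G)$. Hence $e_0R=V$, $e_1R=\Gamma$, $Ra=A$ and $R\theta=\xi G$. Also $Re_0B=P$ and $Re_1B=-\xi P$. Substitution shows that (\ref{cons}), (\ref{acc}), (\ref{wave}) and the middle two equations of (\ref{fe}) hold. The other two hold provided that
\begin{equation}
1+V^2-\Gamma^2=\gamma\Gamma x^2+\Pi/3+(1-\xi^2)P^2 . \label{con}
\end{equation}
By (\ref{ode}) and (\ref{odeB}), each side of (\ref{con}) has derivative $-2V\gamma\Gamma x^2-4(V+\xi\Gamma)P^2$. It is therefore enough to check (\ref{con}) in the limit at the centre.

The homothetic vector is $K=z\partial_z=(R/H)(\xi e_0+e_1)$. It is null at $\xi=-1$, the past light cone of the singularity, and at $\xi=1$, the Cauchy horizon. Both are singular points of (\ref{odeB}). We need a solution which starts at a regular centre, passes smoothly through $\xi=-1$ and reaches $\xi=1$.

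\subsection{Regular Centre}\label{s:c}
We use the Briot--Bouquet theorem in the following form. Let $f(Y,\mathbf w)$ be analytic with $f(0,\mathbf w_0)=0$, and suppose that no eigenvalue of $\partial_{\mathbf w}f(0,\mathbf w_0)$ is an integer $\ge2$. If $\mathbf w_0+\mathbf w_1Y$ solves $Y\,d\mathbf w/dY=f$ to first order, then it extends to a unique convergent power series solution, which depends analytically on parameters. (The equation for the remaining terms is a contraction on absolutely convergent series in a small disc.)

Put
\begin{gather*}
\delta=\frac{\lambda\chi^2}{1-\chi^2},\qquad \omega=\delta(\lambda+\delta),\qquad x^2=(\lambda+\delta)Y,\\
v=-V=\sqrt{\lambda YU},\quad \ell=1/H,\quad \zeta=\xi V=H-\Gamma,\quad p=P/v,\quad Q=G/v^2 .
\end{gather*}
Then $\chi^2x^2=\delta Y$, $\chi^2x^4=\omega Y^2$ and $\xi P=-\zeta p$. With a dot denoting $2Y\,d/dY$, the system becomes
\begin{gather}
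\dot U=2U(\Gamma Q-1+2p^2),\quad \dot\Gamma=-A-2\zeta p^2,\quad \dot\ell=\ell-(1-\Gamma\ell)Q, \label{dust}\\
\dot B=p,\qquad (\zeta^2-v^2)\big[\dot p+(\Gamma Q+2p^2)p\big]+v\Phi\,p=\Sigma , \nonumber
\end{gather}
where
\begin{gather*}
QU=\frac1{1-\chi^2}\Big[\gamma-\chi^2e^{4B}\Big(\frac{\Gamma-2\zeta p}{\gamma^2}+\frac{2x^2}\gamma\Big)\Big],\\
v\Phi=2v^2+\zeta\big(2\Gamma+\gamma x^2-H+A+\zeta^2Q\big).
\end{gather*}
This system is analytic in $Y$, in the unknowns and in $(\lambda,\chi^2)$, including $\lambda=0$. It has the equilibrium $(U,\Gamma,\ell,B,p)=(1,1,\frac12,0,0)$ at $Y=0$. The linearization there is block triangular, with eigenvalues $-1,0,1,1,-2$ for $Y\,d/dY$.

The eigenvalue $1$ could force a logarithm in $\ell$, and hence a centre which is not smooth. This does not happen. To first order in $Y$ we find, with $b$ arbitrary,
\[
B=bY,\quad p=2bY,\quad \Gamma=1-\tfrac12\delta Y,\quad QU=1-\tfrac32\delta Y,\quad U=1-\delta Y .
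\]
So $Q=1-\frac12\delta Y$. If $\ell=\frac12+\ell_1Y$, the terms in $\delta$ cancel in $(1-\Gamma\ell)Q=\frac12-\ell_1Y$, and the equation for $\ell$ holds for every $\ell_1$. We take $\ell_1=\frac12$, which fixes the meaning of $\lambda$.

For $\delta=b=0$ the solution is
\begin{equation}
U=\Gamma=1,\qquad B=0,\qquad \ell=\tfrac12(1+Y),\qquad \zeta=\zeta_0\equiv\frac{1-Y}{1+Y}. \label{ltb}
\end{equation}
At $\chi=0$ this is the cloud $R^2=r^2-2\sqrt\lambda\,rt$ of \cite{gb}, with $z=\sqrt\lambda\,r$ and $Y=r^2/R^2$.

Now regard the coefficient $\omega$ in $\Sigma$ as an independent parameter. It does not enter at first order in $Y$, and $B\equiv0$ when $b=\omega=0$. By analytic dependence there is $Y_0>0$, uniform in $(\lambda,\chi)\in[0,\lambda_1]\times[0,\chi_0]$ and small $(b,\omega)$, such that for $Y\le Y_0$
\begin{equation}
B=bY+O\big((|b|+\omega)Y^2\big),\qquad p=2bY+O\big((|b|+\omega)Y^2\big), \label{cb}
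\end{equation}
while $U,\Gamma,\ell$ differ from (\ref{ltb}) by $O(\delta+|b|+\omega)$. Both sides of (\ref{con}) tend to zero as $Y\to0$, so all the Einstein equations hold.

To see that the centre is regular, use the coordinates $R$ and $\tau=R/x$. From $e_0\tau=2V/x$ and $e_1\tau=(\Gamma-\zeta)/x$ we get
\[
h^{\tau\tau}=\frac{(\Gamma-\zeta)^2-4V^2}{x^2},\quad h^{\tau R}=\frac{\Gamma(\Gamma-\zeta)-2V^2}{x},\quad h^{RR}=\Gamma^2-V^2 .
\]
These are analytic in $x=R/\tau$, and are even, odd and even respectively. At $x=0$ we have $h^{RR}=1$ and $h^{\tau\tau}=-4(1-\chi^2)$. Since $E=-2\chi Re^{4B}/\tau^3$, we may take $\mathcal A$ to be $d\tau$ times an even analytic function of order $R^2$. Moreover $B=O(R^2)$, and $R^2\sigma_3$ is a polynomial form in the Cartesian coordinates of $\mathbb R^4$. So the metric is analytic in those coordinates. The same holds for $u$ and $\epsilon$, because $j/S^2=\chi e^{4B}/\tau$ and $\epsilon=3H/(\gamma\tau^2)$. On the centre $\tau=-2\sqrt{1-\chi^2}\,t$, which gives (\ref{cv}).

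\subsection{Past Light Cone}
We now choose $b$ so that the solution crosses $\xi=-1$. We shall fix small numbers $Y_0,d_0,d$, then a large number $M$, and finally $\delta_0$. The constants $c,C$ and those in $O(\cdot)$ are independent of $d,M,\lambda,\chi$. Note that $\delta\le C\lambda$ and $\omega\le C\delta\lambda$. Throughout, $|b|\le M\omega$.

{\it The dust variables.} Let $\varphi=(1+\sqrt5)/2$, so that $\lambda_c=\varphi^{-5}$. For (\ref{ltb}) we have $\xi=-\zeta_0/\sqrt{\lambda Y}$ and $\xi'=1+\zeta_0-\zeta_0^2$. The latter is positive for $Y<\varphi^3$, and at $Y=\varphi^3$ the function $\xi$ attains its maximum $\sqrt{\lambda_c/\lambda}$. Fix $Y_1<\varphi^3$ with $-\zeta_0(Y_1)>\sqrt{\lambda_1Y_1}$.

We continue the solution from $Y_0$ while $\xi<1$, under the assumption
\begin{equation}
|B|+(1+|\xi|)|P|<\delta^{3/4}, \label{boot}
\end{equation}
which will be improved below. It gives $A=O(\delta)$, $p^2=O(\sqrt\delta)$ and
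\[
QU=\frac{1-\chi^2\Gamma}{1-\chi^2}+O(\sqrt\delta).
\]
Gronwall's inequality applied to (\ref{dust}) then shows that $U,\Gamma,\ell$ differ from (\ref{ltb}) by $O(\sqrt\delta)$ for $Y\le Y_1$. At $Y_1$ we would have $\xi>1$, so $Y$ stays below $Y_1$. Consequently
\begin{gather}
\xi'=D+O(\sqrt\delta)\ge c,\qquad D\equiv1+\zeta-\zeta^2,\qquad \Sigma=8B+O(B^2+\omega), \nonumber\\
\Phi=\Phi_0+O(\sqrt\delta)(1+|\xi|),\qquad \Phi_0\equiv2v-\xi(1-\zeta+\zeta^2+v^2). \label{est}
\end{gather}
We also have $v<\varphi^{-1}$ and $\mu<0.4$ throughout, and $v<0.31$ for $\xi\le0$.

At $\xi=-1$ we have $\zeta=v$, so $\Phi_0=1+v+2v^2$ and $D=1+v-v^2$. There $\Phi_0/2D<0.62$ and $2D-\Phi_0>0.9$. At $\xi=1$ we have $\Phi_0=-(1-v+2v^2)$. Since $\xi'=H-\xi^2\gamma x^2+(\xi^2-1)A$, the derivative $\Phi_P=\partial\Phi/\partial P$ is $O(\delta|\xi^2-1|)$ near both points. We can thus fix $d_0$ so that $\Phi\le-\frac12$ for $|\xi-1|\le d_0$, while for $|\xi+1|\le d_0$
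\begin{equation}
\Phi\ge\tfrac12,\qquad \frac{\Phi_0}{(1-\xi)\xi'}\le0.7,\qquad c_*\equiv-(\Phi+P\Phi_P+2\xi\xi')\ge\tfrac12 . \label{d0}
\end{equation}

{\it The wave variables.} For $\xi\le-1-d_0$ put $y=-\ln|\xi|$ and $\mathbf b=(B,|\xi|P)$. Equations (\ref{odeB}) and (\ref{est}) give
\[
\frac{d\mathbf b}{dy}=\left[\begin{pmatrix}0&1\\8&-2\end{pmatrix}+O\big(\sqrt\lambda\,|\xi|+\xi^{-2}+\sqrt\delta\big)\right]\mathbf b+O(\omega).
\]
At $Y_0$ we have $|\xi|\le C/\sqrt\lambda$ and $|\mathbf b|\le CM\omega$. The error in the matrix has a bounded integral in $y$, because $\sqrt\delta\,|\ln\lambda|\le C$. The eigenvalues are $2$ and $-4$, so $|\mathbf b|\le CM\omega/\lambda\le CM\delta$.

For $-1-d_0\le\xi<-1$, equation (\ref{odeB}) shows that $|P|$ decreases wherever $|P|>2|\Sigma|$. Together with $B'=P$, this gives
\begin{equation}
|B|+|P|\le C\big(|B(s_*)|+|P(s_*)|+\omega\big),\qquad s\ge s_*, \label{damp}
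\end{equation}
for any $s_*$ in this interval. Thus (\ref{boot}) improves to $CM\delta$, and the solution exists up to $\xi=-1$ for every $|b|\le M\omega$.

{\it The choice of $b$.} Differentiating (\ref{odeB}) for $|\xi+1|\le d_0$, we find that $W=P'$ satisfies
\begin{equation}
(\xi^2-1)W'=c_*W+f,\qquad |f|\le C(|P|+\omega). \label{W}
\end{equation}
If at some point with $\xi<-1$ the quantity $\pm W$ exceeds four times the supremum of $|f|$ over the rest of the interval, then $W\to\pm\infty$ as $\xi\to-1$. The bound on $f$ is uniform in $b$. Hence the sets $I_\pm$ of values of $b$ for which $W\to\pm\infty$ are disjoint and open in $[-M\omega,M\omega]$, and $W$ is bounded for every other $b$.

We claim that $\pm M\omega\in I_\pm$. For either value, put
\[
Z=8-\Phi_0P/B .
\]
By (\ref{cb}), $B$ has the sign of $b$ at $Y_0$, and $5<Z<7$ there if $Y_0$ is small. For $\xi\le-1$ we have $\frac34|\xi|\le\Phi_0\le2|\xi|$. As long as $0<Z<8$, the ratio $P/B$ is positive and at most $C/|\xi|$. So $|B|$ increases and $|B|\ge cM\omega$. It follows that
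\begin{gather}
(\xi^2-1)W=(Z+\nu)B,\qquad |\nu|\le C(\sqrt\delta+M^{-1}), \label{WZ}\\
Z'=\frac{(8-Z)(8-Z-\Phi_0')}{\Phi_0}-\frac{\Phi_0(Z+\nu)}{\xi^2-1}. \label{ric}
\end{gather}
From $v'=v^2(1+O(\sqrt\delta))$ and $\zeta'=-v(1-\zeta^2+O(\sqrt\delta))$ we compute
\[
\Phi_0'=-D(1-\zeta+\zeta^2+v^2)+\zeta(1-2\zeta)(1-\zeta^2)+2(1+\zeta)v^2+O(\sqrt\delta).
\]
Up to $O(\sqrt\delta)$, the three terms are at most $-\frac34$, $\frac18$ and $0.39$. Hence $\Phi_0'<0$.

By (\ref{ric}), $Z$ cannot rise to $8$. For a lower barrier take
\[
Z_*=c_0\min(|\xi|-1,d_0)^{3/4},\qquad |\xi|\ge1+d,
\]
with $M$ large and $\delta$ small enough that $|\nu|\le Z_*/20$. Suppose that $Z=Z_*$ at some point.
\begin{itemize}
\item If $|\xi|\ge1+d_0$, the first term of (\ref{ric}) is at least $49/(2|\xi|)$. It dominates the second when $c_0$ is small, so $Z'>0$.
\item If $|\xi|\le1+d_0$, then (\ref{d0}) gives
\[
Z'\ge-0.735\,\frac{\xi'Z_*}{|\xi|-1}>-\frac34\,\frac{\xi'Z_*}{|\xi|-1}=Z_*' .
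\]
\end{itemize}
So $Z$ stays above $Z_*$. At $|\xi|=1+d$, equation (\ref{WZ}) now gives $W/B\ge c\,d^{-1/4}$. By (\ref{damp}), $|f|$ is thereafter at most $C$ times the value of $|B|$ at that point. For small $d$ this proves the claim.

An interval is connected, so some $b$ lies in neither $I_+$ nor $I_-$. We fix such a $b$.

{\it Analyticity at the cone.} Since $W$ is bounded, all the variables have limits at $\xi=-1$, and $\Sigma=\Phi P$ there. Take $X=\xi+1$ as the independent variable. The vector $\mathbf z=(x,V,\Gamma,B)$ obeys a regular equation, and
\[
X\frac{dP}{dX}=\frac{\Sigma-\Phi P}{(\xi-1)\xi'} .
\]
At the limit point, the derivative of the right side with respect to $P$ lies in $(0,0.7)$. The Briot--Bouquet theorem gives an analytic solution through that point.

Let $\Delta$ be its difference from our solution. The supremum $N$ of $|\Delta|/|X|$ over $-d'\le X<0$ is finite. The equations give $|\Delta\mathbf z|\le CNX^2$ and $|d\Delta P/dX|\le(0.8+Cd')N$. Hence $N\le(0.8+Cd')N$, and $N=0$ for small $d'$. Our solution therefore continues analytically across the cone.

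\subsection{Cauchy Horizon}
For $-1\le\xi\le-1+d_0$ the coefficient $\xi^2-1$ in (\ref{W}) is nonpositive. So $|W|\le2|f|$ at $\xi=-1$, and afterwards $|W|$ decreases wherever $|W|>2|f|$. For $|\xi|\le1-d_0$, equation (\ref{odeB}) is regular. For $1-d_0\le\xi<1$ we have $\Phi\le-\frac12$, so $|P|$ decreases wherever $|P|>2|\Sigma|$.

Each of these intervals has bounded length in $s$, since $\xi'\ge c$. Gronwall's inequality gives
\begin{equation}
|B|+|P|\le CM\delta\qquad(-1\le\xi<1). \label{fin}
\end{equation}
This closes (\ref{boot}), and the solution reaches $\xi=1$. There $\Phi$ and $\Sigma$ have limits, so $P\to\Sigma/\Phi$. The metric (\ref{st}) is thus $C^1$ up to $\xi=1$.

The hypersurface $\xi=1$ is outgoing and null, and its generators reach $R=\tau=0$ in the past. Since $H$ is bounded above and below, no shells cross. Since $\mu<0.4$, no orbit is trapped. Finally $B\not\equiv0$, because $\Sigma>0$ where $B=0$. This proves (i).

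\subsection{Global Visibility}
The exterior cannot simply be matched to a stationary metric, since waves may leave the cloud. We instead truncate the data on a nearly null slice close to the Cauchy horizon, and then control their evolution.

We use the local existence theorem for dust \cite{cb}. Smooth data with $\epsilon\ge0$ which satisfy the constraints have a unique smooth development, which inherits their symmetries and obeys the usual domain of dependence property. Where $\epsilon=0$, we continue $u$ as an auxiliary geodesic field. From now on $\lambda$ and $\chi$ are fixed, and constants are independent of a new small parameter $\eta$.

{\it Initial data.} Let $L=e_0+e_1$, $\Lb=e_0-e_1$, $\psi_+=LB$, $\psi_-=\Lb B$ and $\kappa=a+\theta$. Let $\Lambda$ be the dust line which reaches $\xi=1$ with $R=1$. Define a retarded time $w$ by $Lw=0$, with $e_0w=1$ on $\Lambda$ and $w=0$ at $\xi=1$. Then
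\begin{equation}
L\ln(e_0w)=-\kappa . \label{lapse}
\end{equation}
A slice with tangent $T=e_1+(1-\beta)e_0$ is spacelike for $0<\beta\le1$. In the self-similar solution, take the slice through the point $w=-\eta$ of $\Lambda$, with $\beta=\eta^2$ for $\frac12\le R\le4$. On this part $w=-\eta+O(\eta^2)$. Continue it inwards, within $w<0$, as a spacelike slice which is smooth at the centre.

On such a slice, $\beta,V,j,dn/dR,B,e_0B$ are free functions of $R$. They determine $J$, and once $\Gamma$ is known they also determine $\epsilon$ and $e_1B$. The remaining constraints are the expressions for $TV$ and $T\Gamma$ given by (\ref{fe}). The first determines $\theta$. The second, with $\Gamma=(1+V^2-F/R^2)^{1/2}$, is
\begin{equation}
\begin{aligned}
\frac{dF}{dR}={}&\frac23\gamma\Gamma\frac{dn}{dR}+\frac23R\,\Pi\\
&+\frac{2R^3}{TR}\Big[\big(\Gamma-(1-\beta)V\big)I+2\big((1-\beta)\Gamma-V\big)e_0B\,e_1B\Big].
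\end{aligned}\label{mass}
\end{equation}
The right side is nonnegative when $\mu<1$.

We keep the self-similar data for $R\le2$. We cut $dn/dR$ smoothly to zero over a short interval after $R=2$, and then cut $V,j,B,e_0B$ to zero over $[3,4]$. Outside the dust, (\ref{fin}) and (\ref{mass}) give $R\,d\mu/dR=-2\mu+O(\delta)$, so $\mu<\frac12$ everywhere. For $R\ge4$ we have $dF/dR=\frac23J^2R^{-5}$. Thus $F$ has a limit $F_\infty$, bounded above and below independently of $\eta$.

The equal spin Myers--Perry metric \cite{mp} has the form (\ref{me}). For mass parameter $F_0$ and angular momentum $J$, it has $F=F_0+O(R^{-2})$ and $B=O(R^{-4})$, with the corresponding bounds on derivatives. Its zero angular momentum observers have $V=e_0B=0$. For large $R_1$ we switch this $B$ on over $[R_1/2,R_1]$. Then (\ref{mass}) gives $F(R_1)=F_\infty+O(R_1^{-4})$, uniformly and continuously for $F_0\in[F_\infty/2,2F_\infty]$.

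By the intermediate value theorem, $F(R_1)$ equals the Myers--Perry value for some $F_0$. The data are then exactly Myers--Perry data for $R\ge R_1$. We keep $\beta=\eta^2$ up to $R_1$, and raise it to $1$ farther out, so that the slice ends on a surface of constant time. These data are smooth and asymptotically flat, with $J>0$.

{\it Evolution.} For small $\eta$, the region $w<0$ between the centre and $\Lambda$ lies in the domain of dependence of $R\le2$. It is therefore unchanged.

Let $\mathcal C$ be a smooth curve which follows the slice from $\Lambda$ to $R_1$. Let it continue in the Myers--Perry region, with $\beta$ decreasing to zero, as an outgoing null ray for $R\ge2R_1$. Take $V=0$ on this continuation. It remains to treat the strip outside $\Lambda$, to the future of $\mathcal C$, with $w<0$. We extend $w$ so that $e_0w$ is comparable to $1$ where outgoing rays leave $\mathcal C$. Then $-2\eta\le w<0$ in the strip.

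Let $R_0$ be the radius at which a flow line leaves $\mathcal C$. Put $q=e_1R_0$ and $\Theta=\nabla_\alpha u^\alpha$. The functions $j$ and $J$ depend only on $R_0$, and $j=\epsilon=0$ for $R_0\ge4$. We have
\begin{gather}
e_0q=-\theta q,\qquad \gamma e_0\epsilon=-\epsilon\Theta,\qquad \gamma e_0\Theta=-\nabla_\alpha u^\beta\nabla_\beta u^\alpha-\tfrac23\epsilon, \label{ray}\\
\Theta=\gamma\theta+(\gamma-\gamma^{-1})(2e_0B-V/R)+3\gamma V/R . \nonumber
\end{gather}
The components of $\nabla u$ are smooth functions of $R,R_0,F,V,\Theta,q,B,\psi_\pm$. Adding (\ref{acc}) to the expression for $\theta$ gives
\begin{equation}
\kappa=\frac\Theta\gamma-\frac{3V}R+(1-\gamma^{-2})\Big(\frac{LR}R-2\psi_+\Big)+\frac{2jJ}{\gamma R^3S^2}, \label{kap}
\end{equation}
which does not contain $\psi_-$. The wave equation reads
\begin{align}
L\psi_-+\Big(\kappa+\frac{3LR}{2R}\Big)\psi_-&=-\frac{3\Lb R}{2R}\psi_+-\frac\Sigma{R^2}, \label{pm}\\
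\Lb\psi_++\Big(\theta-a+\frac{3\Lb R}{2R}\Big)\psi_+&=-\frac{3LR}{2R}\psi_--\frac\Sigma{R^2}. \label{pp}
\end{align}

Let $\mathcal N$ be the largest of
\[
|F|,\ \ \frac1{1-\mu},\ \ R^2|V|,\ \ R^2|\Theta|,\ \ \epsilon,\ \ |q|,\ \ R^{3/2}|B|,\ \ R^{5/2}|\psi_+|,\ \ \frac R{R_0},\ \ \frac{R_0}R .
\]
On $\mathcal C$ we have $\mathcal N\le C_0$, because $\theta=O(R^{-3})$ and $\psi_\pm=O(R^{-5})$ there. By (\ref{fin}), $R^{3/2}\psi_-$ is bounded on $\Lambda$ as well as on $\mathcal C$.

Assume $\mathcal N\le2C_0$ in the past of a point of the strip. Then $LR\ge c$, and (\ref{kap}) gives $\kappa=O(R^{-2})$. By (\ref{pm}),
\[
(L+\kappa)(R^{3/2}\psi_-)=O(R^{-2}).
\]
Integrating this and (\ref{lapse}) along outgoing rays, we obtain
\[
R^{3/2}|\psi_-|\le C,\qquad C^{-1}\le e_0w\le C .
\]
Since $\Lb w=2e_0w$, the integral curves of $e_0$ and $\Lb$ from $\mathcal C$ have parameter length $O(\eta)$. Equations (\ref{fe}), (\ref{ray}) and (\ref{pp}) now give
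\begin{gather*}
e_0F,\ e_0\epsilon,\ e_0q=O(1),\qquad e_0V,\ e_0\Theta=O(R^{-2}),\\
e_0B=O(R^{-3/2}),\qquad \Lb\psi_+=O(R^{-5/2}).
\end{gather*}
Hence $\mathcal N\le C_0+C\eta$, which closes the assumption for small $\eta$.

The variables $R,R_0,F,V,\Theta,\epsilon,q,B,\psi_\pm$ obey a closed system of transport equations along $e_0$, $L$ and $\Lb$. The commutators of these fields have coefficients $a,\theta$, which are smooth functions of the same variables. Differentiating with $e_0$ and $e_1$ therefore gives equations which are linear in the highest derivatives.

By Gronwall's inequality, all derivatives are bounded on any part of the strip with $w\le w_1<0$ which is cut off by an ingoing ray. In such a part, the data extend smoothly to any limiting level set of the sum of the two null coordinates. The local existence theorem then continues the solution past that level set. So the development contains the whole strip.

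{\it Null infinity.} Every outgoing ray in the strip is complete and reaches $R=\infty$, since $LR\ge c$ and $\kappa=O(R^{-2})$. Signals which leave the centre arbitrarily close to $t=0$ thus escape to infinity before the retarded time $w=0$.

Consider the ingoing null geodesics which leave the null part of $\mathcal C$ with tangent $\Lb$. This tangent differs from a parallel one along $\mathcal C$ by a bounded factor, because $\nabla_L\Lb=-\kappa\Lb$. Since $\nabla_{\Lb}\Lb=(\theta-a)\Lb$, these geodesics approach $w=0$ within an affine length $O(\eta)$, however far out they start.

None of them reaches $w=0$ inside the maximal development. If one did, the causal past of that point, within the future of the initial slice, would be compact. But it would contain the central world line for all small $t<0$, where the scalar curvature $\frac23\epsilon$ is unbounded. Future null infinity is therefore incomplete in the sense of Christodoulou \cite{dc}. This proves (ii).

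\subsection{Strength of Naked Singularity}
We use the criterion of Clarke and Kr\'olak \cite{ck}. A singularity is strong in Tipler's sense if, along a causal geodesic which ends on it at affine parameter $k=0$,
\begin{equation}
\lim_{k\to0}k^2\,\Ric(\partial_k,\partial_k)>0 .
\end{equation}
On the central world line, (\ref{cv}) gives
\begin{equation}
t^2\,\Ric(u,u)=\tfrac23t^2\epsilon=\frac1{1-\chi^2}.
\end{equation}

On $\xi=\pm1$ the vector $K$ is tangent to null geodesics, so $\nabla_KK=\kappa_0K$. Using $KR=R$ and $KB=0$ in (\ref{fe}), we find $\kappa_0=1+\gamma x^2/H$, which is constant on each cone. Thus $k$ is proportional to $R^{\kappa_0}$, and $K=\kappa_0k\partial_k$. Since $\Ric(K,K)=3\gamma x^2/H$,
\begin{equation}
k^2\,\Ric(\partial_k,\partial_k)=\frac{3\gamma x^2H}{(H+\gamma x^2)^2}>0 .
\end{equation}
The criterion therefore holds along the centre, along the past light cone, and along the first rays which leave the singularity. This proves (iii).

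\section{Conclusion}
We have shown that net rotation does not remove the strong naked singularity of five dimensional dust collapse. Every spherical self-similar cloud with $\lambda<\lambda_c$ has slowly rotating neighbours which remain naked. Every spin $\chi<1$ occurs when $\lambda$ is small enough, so the ratio of central rotation to contraction can be arbitrarily large. For $\chi>1$ the centre cannot collapse. The naked singularities arise from smooth asymptotically flat data and are visible from infinity.

We have not treated $\chi=1$, nor found the exact threshold in $\lambda$ at finite spin. We also do not claim that these solutions are stable, even within $U(2)$ symmetry. The construction rests on the equal scaling of gravity and the centrifugal force in (\ref{cen}), and it does not apply in four dimensions.

\end{document}
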